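\documentclass{amsart}
\usepackage{amssymb}
\usepackage[alphabetic,initials]{amsrefs}
\title[The \'etale index over fields]{The period and the \'etale index of a Brauer class over a field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16K50, 14F22, 19D45, 19E20}
\keywords{Brauer group, \'etale index, twisted $K$-theory, descent spectral sequence}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QZ}{\mathbb{Q}_\ell/\mathbb{Z}_\ell}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Yh}{\widehat{Y}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\eti}{eti}
\DeclareMathOperator{\cd}{cd}
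\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\cor}{cor}
\begin{document}

\begin{abstract}
Antieau proved that the \'etale index of a Brauer class of period $n$ over a field of
cohomological dimension $d$ divides $n^{\lfloor d/2\rfloor}$ when the prime factors of $n$
are invertible in the field and large compared with $d$.
We prove this bound for all primes invertible in the field, and we compute the \'etale index in
terms of Milnor $K$-theory, up to a factor $2$ for certain fields of characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

Let $F$ be a field and $\alpha$ an element of its Brauer group $\Br(F)$.
The period $\per(\alpha)$ is the order of $\alpha$, and the index $\ind(\alpha)$ is the degree of
the division algebra representing $\alpha$.
The period divides the index and the two integers have the same prime factors.
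The period-index problem asks which power of the period is divisible by the index.
The index has a $K$-theoretic description. If $A$ is a central simple algebra representing
$\alpha$, and if we define the rank of an $A$-module $M$ to be $\dim_FM/\deg A$, then
$\ind(\alpha)$ generates the image of the rank map $K_0(A)\to \Z$.

In \cite{antieau-2011a}, Antieau replaced the $K$-theory of $A$ by its \'etale sheafification.
This gives the descent spectral sequence with
\[
E_2^{s,t}=H^s(F,K_t(F_{\mathrm{sep}})),
\]
whose differentials depend on $\alpha$.
He defined the \'etale index $\eti(\alpha)$ to be the least positive integer in $E_2^{0,0}=\Z$
which is a permanent cycle. It divides the index.
The first differential sends $1$ to $\alpha$, up to sign
(\cite{antieau-2011b}, see also \cite{kahn-levine-2010}), so that
\[
\per(\alpha)\mid \eti(\alpha)\mid \ind(\alpha).
\]
Thus the \'etale index measures the part of the index which is accounted for by these obstructions
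in Galois cohomology. For a field of cohomological dimension $d$, Antieau proved in
\cite{antieau-2011a} that
\[
\eti(\alpha)\mid \per(\alpha)^{\lfloor d/2\rfloor},
\]
provided that the primes dividing the period are invertible in $F$ and large compared with $d$.
For the remaining primes, his bound involves exponents of stable homotopy groups.

One might expect that small primes really behave differently, for they do in topology.
In \cite{antieau-williams-2014}, Antieau and Williams constructed a Brauer class of period $2$ and
topological index $8$ on a $6$-dimensional complex, where there are only two obstructions.
Their general bound \cite{antieau-williams-2021} for complexes with $m$ obstructions and period
$n=\ell^r$, $\ell$ a prime number, is $n^m$ times the $\ell$-part of $m!$.

In this paper, we show that no extra factor occurs over a field.

\begin{theorem}\label{theorem:1.1}
Let $F$ be a field and $\alpha\in\Br(F)$ a class whose period is invertible in $F$.
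Suppose that $\cd_\ell F\leq d$ for every prime number $\ell$ dividing $\per(\alpha)$. Then
\[
\eti(\alpha)\mid \per(\alpha)^{\lfloor d/2\rfloor}.
\]
\end{theorem}

No roots of unity are required in $F$ and the prime number $2$ is included.
The exponent is the best possible for every $d$ and every period, see Example~\ref{example:4.3}.

We obtain Theorem~\ref{theorem:1.1} from a formula for the \'etale index, which needs no
assumption on the cohomological dimension.
The \'etale index is the product of the \'etale indices of the primary components,
so let $\per(\alpha)=n$ be a power of a prime number $\ell$ invertible in $F$.
We put $F_\infty=F(\mu_{\ell^\infty})$.
We call $F$ exceptional if $\ell=2$ and $\Gal(F_\infty/F)$ has an element of order $2$.
Fields of positive characteristic and fields containing $\sqrt{-1}$ are not exceptional.
By the theorem of Merkurjev and Suslin \cite{merkurjev-suslin-1982}, we may write
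\[
\alpha_{F_\infty}=(a_1,b_1)_n+\cdots+(a_k,b_k)_n
\]
as a sum of classes of symbol algebras of degree $n$. For $i\geq1$, we put
\begin{equation}\label{equation:1}
\gamma_i=\sum_{j_1<\cdots<j_i}\{a_{j_1},b_{j_1},\dots,a_{j_i},b_{j_i}\}\in K^M_{2i}(F_\infty).
\end{equation}

\begin{theorem}\label{theorem:1.2}
With the above notation, let $N_0$ be the least positive multiple of $n$ such that
\[
N_0\gamma_i\in n^iK^M_{2i}(F_\infty)\quad\mbox{for all $i\geq1$.}
\]
If $F$ is not exceptional, then $\eti(\alpha)=N_0$.
If $F$ is exceptional, then $\eti(\alpha)$ is $N_0$ or $2N_0$.
\end{theorem}

We do not decide between the two values in the exceptional case.
Theorem~\ref{theorem:1.1} needs an additional argument there.
For non-exceptional fields, Theorem~\ref{theorem:1.2} shows that what matters is the cohomological
dimension of $F_\infty$, which may be smaller than that of $F$.
For instance, a function field in $t$ variables over a finite field has cohomological dimension
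$t+1$, and for odd $t\geq3$ the following corollary improves Antieau's exponent even at large
primes.

\begin{corollary}\label{corollary:1.3}
Let $F$ be a field of transcendence degree $t\geq2$ over a finite field and $\alpha\in\Br(F)$ a
class whose period is invertible in $F$. Then
$\eti(\alpha)\mid\per(\alpha)^{\lfloor t/2\rfloor}$.
\end{corollary}

\begin{proof}
We may assume that $n=\per(\alpha)$ is a power of $\ell$.
The field generated by $\mu_{\ell^\infty}$ over a finite field has $\ell$-cohomological
dimension $0$, so $\cd_\ell F_\infty\leq t$.
By the norm residue theorem \cite{voevodsky-2011}, the group $K^M_{2i}(F_\infty)$ is
$\ell$-divisible for $2i>t$.
Hence the integer $N_0$ in Theorem~\ref{theorem:1.2} divides $n^{\lfloor t/2\rfloor}$.
\end{proof}

The elements $\gamma_i$ are the divided powers of $\sum_j\{a_j,b_j\}$.
Kahn \cite{kahn-2000} used divided powers in Milnor $K$-theory to bound symbol length from below.
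If we put $B=\sum_j\{a_j,b_j\}/n$, the condition in Theorem~\ref{theorem:1.2} says that
$N_0\exp(B)$ is integral.
For Brauer classes on complex varieties, the integrality of a Chern character twisted by
$\exp(B)$ is a known source of obstructions, see Hotchkiss \cite{hotchkiss-2022} and the related
work of de Jong and Perry \cite{dejong-perry-2022}.
We also follow Kahn in two steps of the proof, namely descent along the cyclotomic tower
\cite{kahn-1993} and the collapse of the untwisted spectral sequence \cite{kahn-2002}.

Here is the plan of the paper.
In Section~\ref{section:2}, we express the \'etale index through the orders of certain classes
$\varepsilon_m$.
In Section~\ref{section:3}, we prove two lemmas on Galois cohomology.
In Section~\ref{section:4}, we describe the $\ell$-adic descent spectral sequence and the classes
$\varepsilon_m$ in Propositions~\ref{proposition:4.1} and \ref{proposition:4.2}, and we deduce the
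theorems.
Section~\ref{section:5} contains the proof of Proposition~\ref{proposition:4.2}.

\section{The Postnikov tower}\label{section:2}

In this section, we define the classes $\varepsilon_m$ and record their formal properties.
We fix a prime number $\ell$ invertible in $F$.

Let $A$ represent $\alpha$. We denote by $\K^\alpha$ the sheaf of spectra on the small \'etale
site of $F$ associated with the presheaf
\[
E\mapsto K(A\otimes_FE)_{(\ell)}.
\]
Tensoring with the simple $A\otimes F_{\mathrm{sep}}$-module identifies the homotopy sheaf
$\pi_t\K^\alpha$ with the Galois module $K_t(F_{\mathrm{sep}})_{(\ell)}$.
Another choice of $A$ gives an equivalent sheaf by Morita equivalence, compatibly with this
identification.
If $A'$ represents $\alpha'$, then tensoring with an $A'$-module of rank $r$ gives a map
\begin{equation}\label{equation:2}
\K^{\alpha}\to\K^{\alpha+\alpha'}
\end{equation}
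which is the multiplication by $r$ on every homotopy sheaf.
It is an equivalence if $r$ is prime to $\ell$.
Therefore, the $\ell$-part of $\eti(\alpha)$ is the \'etale index of the $\ell$-primary component
of $\alpha$. From now on, all Brauer classes are $\ell$-primary.

For $m\geq0$, we put
\[
Y_m^\alpha=R\Gamma(F,\tau_{\leq 2m}\K^\alpha).
\]
The map $\K^\alpha\to\tau_{\leq0}\K^\alpha$ defines the rank $\pi_0Y^\alpha_m\to\Z_{(\ell)}$.
The descent spectral sequence is the spectral sequence of the Postnikov tower. So
$\eti(\alpha)$ is the least power of $\ell$ which is the rank of an element of $\pi_0Y_m^\alpha$
for every $m$.

Since Galois cohomology is torsion in positive degrees, the rank identifies
$\pi_0(Y_m^\alpha\otimes\Q)$ with $\Q$. We put
\[
W_m^\alpha=\pi_0(Y_m^\alpha\otimes\QZ)
\]
and we define $\varepsilon_m=\varepsilon_m(\alpha)$ to be the image of $1$ in the exact sequence
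\[
\pi_0Y_m^\alpha\to\Q\to W_m^\alpha.
\]
The map $W_m^\alpha\to W_{m-1}^\alpha$ sends $\varepsilon_m$ to $\varepsilon_{m-1}$.
These constructions are natural for all field extensions $F'/F$, and we write $x|_{F'}$ for the
restriction of an element $x$.

\begin{proposition}\label{proposition:2.1}
The following statements hold.
\begin{itemize}
\item[(1)] For $m\geq1$, there is a natural exact sequence
\[
H^{2m}(F,\QZ(m))\stackrel{\iota_m}{\longrightarrow}W_m^\alpha\longrightarrow W_{m-1}^\alpha.
\]
\item[(2)] The \'etale index of $\alpha$ is the maximum of the orders of the classes
$\varepsilon_m$.
\item[(3)] The order of $\varepsilon_1$ is $\per(\alpha)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Suslin's theorem (\cite{suslin-1984}, \cite[Section VI.1]{weibel-2013}), for $t>0$ the group
$K_t(F_{\mathrm{sep}})$ is $\ell$-divisible, and its $\ell$-primary torsion is $\QZ(i)$ if $t=2i-1$
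and zero if $t$ is even.
Hence the nonzero homotopy sheaves of $(\tau_{\leq2m}\K^\alpha)\otimes\QZ$ are $\QZ(i)$ in degree
$2i$ for $0\leq i\leq m$. This gives (1).

An integer kills $\varepsilon_m$ if and only if it is the rank of an element of $\pi_0Y_m^\alpha$.
This gives (2).

The module $K_2(F_{\mathrm{sep}})_{(\ell)}$ is uniquely divisible. So the only obstruction to
lifting an integer $N$ to $\pi_0Y_1^\alpha$ is $d_2(N)\in H^2(F,F_{\mathrm{sep}}^\times)_{(\ell)}$,
which is $\pm N\alpha$ by \cite{antieau-2011b}. This gives (3).
\end{proof}

\begin{proposition}\label{proposition:2.2}
For a finite separable extension $F'/F$, there is a homomorphism
$\cor\colon W_m^{\alpha_{F'}}\to W_m^\alpha$ such that
\[
\cor(\varepsilon_m|_{F'})=[F':F]\,\varepsilon_m,\qquad \cor\circ\,\iota_m=\iota_m\circ\cor,
\]
where the last $\cor$ is the corestriction in Galois cohomology.
\end{proposition}

\begin{proof}
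Let $f\colon\operatorname{Spec}F'\to\operatorname{Spec}F$ be the projection.
Restriction of scalars gives a map $f_*\K^{\alpha_{F'}}\to\K^\alpha$.
Its stalk is the sum map on $[F':F]$ copies of the stalk of $\K^\alpha$.
Since $f_*$ commutes with truncations, we obtain a map of Postnikov towers which induces the
corestriction on the cohomology of each layer.
In particular, it multiplies the rank by $[F':F]$.
\end{proof}

\section{Lemmas}\label{section:3}

In this section, we draw two consequences from the norm residue theorem of Rost and Voevodsky
\cite{voevodsky-2011}. It states that the Galois symbol
\[
K^M_s(F)/\ell^r\to H^s(F,\Z/\ell^r(s))
\]
is an isomorphism for all $r$, $s$ and all fields $F$ in which $\ell$ is invertible.
Lemma~\ref{lemma:3.1} serves to compute over $F_\infty$, and Lemma~\ref{lemma:3.2} to come back
from $F_\infty$ to $F$.

Whenever $\mu_{\ell^\infty}\subset F$, we fix a generator $\zeta$ of $\Z_\ell(1)$.
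We use it to identify all Tate twists and to define symbol algebras.
The cohomology with coefficients in $\Z_\ell(i)$ is the continuous one, and we write
\[
h\colon K^M_s(F)\to H^s(F,\Z_\ell(i))
\]
for the Galois symbol, for any $i$.

\begin{lemma}\label{lemma:3.1}
Suppose that $\mu_{\ell^\infty}\subset F$. Then $H^s(F,\Z_\ell(i))$ is torsion-free and
$\ell$-adically separated, and $h$ induces isomorphisms
\[
K_s^M(F)/\ell^r\cong H^s(F,\Z_\ell(i))/\ell^r\cong H^s(F,\Z/\ell^r(i)).
\]
Moreover, $H^s(F,\QZ(i))=H^s(F,\Z_\ell(i))\otimes\QZ$.
\end{lemma}

\begin{proof}
By the norm residue theorem, the transition maps of the system $\{H^s(F,\Z/\ell^r)\}_r$ are
surjective for every $s$.
Hence $H^s(F,\Z_\ell)$ is the inverse limit of this system, so it is separated and it maps onto
each term.
The Bockstein homomorphisms $H^{s}(F,\Z/\ell^r)\to H^{s+1}(F,\Z_\ell)$ are therefore zero.
The remaining assertions follow from the long exact sequences.
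\end{proof}

The next lemma is due to Kahn \cite{kahn-1993} and rests on a lemma of Tate.
We include the short proof.

\begin{lemma}\label{lemma:3.2}
Suppose that $F$ is not exceptional and $m\geq2$. Then the restriction
\[
H^{2m}(F,\QZ(m))\to H^{2m}(F_\infty,\QZ(m))
\]
is injective.
\end{lemma}

\begin{proof}
Since $[F(\mu_\ell):F]$ is prime to $\ell$, we may assume that $\mu_\ell\subset F$.
Then $\Gamma=\Gal(F_\infty/F)$ is trivial or isomorphic to $\Z_\ell$, and we may assume the latter.
By the Hochschild-Serre spectral sequence, the kernel of the restriction is $H^1(\Gamma,M)$, where
\[
M=H^{2m-1}(F_\infty,\QZ(m))=K^M_{2m-1}(F_\infty)\otimes\QZ(1-m).
\]
As $M$ is a discrete $\ell$-primary torsion module, $H^1(\Gamma,M)$ is isomorphic to the group of
coinvariants $M_\Gamma$.
The discrete module $K^M_{2m-1}(F_\infty)$ is a quotient of a direct sum of modules
$\Z[\Gamma/\Gamma']$ with $\Gamma'$ open.
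So $M_\Gamma$ is a quotient of a direct sum of groups $\QZ(1-m)_{\Gamma'}$.
Since $m\neq1$, a topological generator of $\Gamma'$ acts on the divisible group $\QZ(1-m)$ by a
scalar different from $1$. Hence these groups are zero.
\end{proof}

\section{The descent spectral sequence}\label{section:4}

In this section, we describe the classes $\varepsilon_m$ when $\mu_{\ell^\infty}\subset F$.
We keep this assumption up to Proposition~\ref{proposition:4.2}.

Let $\Yh_m^\alpha$ be the $\ell$-completion of $Y_m^\alpha$ and $\Yh^\alpha$ the homotopy limit of
the $\Yh^\alpha_m$.
By Suslin's theorem, the nonzero homotopy sheaves of $(\tau_{\leq2m}\K^\alpha)/\ell^r$ are
$\Z/\ell^r(i)$ in degree $2i$ for $0\leq i\leq m$.
So the tower $\{\Yh_m^\alpha\}$ gives a spectral sequence with
\[
E_2^{s,2i}(\alpha)=H^s(F,\Z_\ell(i))\quad(s,i\geq0),
\]
where this term contributes to $\pi_{2i-s}\Yh^\alpha$.
For $\alpha=0$, it is the usual $\ell$-adic descent spectral sequence.
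We use the following standard facts about it, see \cite{thomason-1985}.
It is multiplicative, and the product on the $E_2$-term is the cup product.
The class in $K_1(F)$ of $a\in F^\times$ is represented by $\pm h(a)\in E_2^{1,2}(0)$.
The Bott element $\beta\in\pi_2\Yh^0$ associated with $\zeta$ is represented by the generator
$\zeta$ of $E_2^{0,2}(0)$.

\begin{proposition}\label{proposition:4.1}
Suppose that $\mu_{\ell^\infty}\subset F$.
For every $\alpha$, all differentials of the above spectral sequence are zero.
The groups $\pi_*\Yh_m^\alpha$ are torsion-free, we have
\[
W_m^\alpha=(\pi_0\Yh_m^\alpha)\otimes\QZ,
\]
and $\iota_m$ is injective.
\end{proposition}

\begin{proof}
First, let $\alpha=0$ and suppose that $E_r=E_2$.
For $i\geq s$, the image of $h$ in $E_2^{s,2i}$ consists of permanent cycles, since it is spanned
by products of $\beta$ and classes of units.
By Lemma~\ref{lemma:3.1}, this image is $\ell$-adically dense and the target of $d_r$ is separated.
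So $d_r$ vanishes on $E_r^{s,2i}$ for $i\geq s$.
The multiplication by $\beta$ is injective on $E_r$ and commutes with $d_r$.
So $d_r$ vanishes for all $i$.

Next, let $\alpha$ be arbitrary and suppose that $E_r(\alpha)=E_2(\alpha)$.
The module $A$ gives a map $\K^0\to\K^\alpha$ as in \eqref{equation:2}.
The induced map $E_r(0)\to E_r(\alpha)$ is the multiplication by $\deg A$.
Hence $\deg A$ kills $d_r$ on $E_r(\alpha)$, and $d_r=0$ because the target is torsion-free.

Thus $\pi_j\Yh_m^\alpha$ has a finite filtration with the torsion-free quotients
$H^{2i-j}(F,\Z_\ell(i))$, $0\leq i\leq m$.
Since $Y_m^\alpha\otimes\QZ\simeq\Yh_m^\alpha\otimes\QZ$ and $\pi_{-1}\Yh_m^\alpha$ is
torsion-free, we obtain the description of $W_m^\alpha$.
Finally, $\iota_m$ comes from the exact sequence of torsion-free groups
\[
0\to H^{2m}(F,\Z_\ell(m))\to\pi_0\Yh_m^\alpha\to\pi_0\Yh_{m-1}^\alpha\to0
\]
by tensoring with $\QZ$, so it is injective.
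\end{proof}

Now, we state our main computation. In it, $n$ is any power of $\ell$ which kills $\alpha$.

\begin{proposition}\label{proposition:4.2}
Suppose that $\mu_{\ell^\infty}\subset F$ and $\alpha=\sum_{j=1}^k(a_j,b_j)_n$.
Define $\gamma_i\in K^M_{2i}(F)$ by \eqref{equation:1}.
Let $m\geq1$ and let $N$ be an integer such that $N\gamma_i\in n^iK_{2i}^M(F)$ for $1\leq i<m$.
Then
\[
N\varepsilon_m=u_m\,\iota_m\Bigl(h(\gamma_m)\otimes\frac{N}{n^m}\Bigr)
\]
for some unit $u_m\in\Z_\ell^\times$.
\end{proposition}

By Lemma~\ref{lemma:3.1} and the injectivity of $\iota_m$, the right-hand side is zero if and only
if $N\gamma_m\in n^mK^M_{2m}(F)$. Since $N\varepsilon_m=0$ implies $N\varepsilon_{m-1}=0$,
induction on $m$ shows that, when $\mu_{\ell^\infty}\subset F$, every integer $N$ satisfies
\begin{equation}\label{equation:3}
N\varepsilon_m=0\quad\Longleftrightarrow\quad
N\gamma_i\in n^iK_{2i}^M(F)\ \mbox{ for $1\leq i\leq m$.}
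\end{equation}

\begin{example}\label{example:4.3}
Let $F=\mathbb{C}((x_1))\cdots((x_d))$, so that $\cd_\ell F=d$. Put $m=\lfloor d/2\rfloor$ and
\[
\alpha=(x_1,x_2)_n+\cdots+(x_{2m-1},x_{2m})_n.
\]
Taking iterated residues, we see that $\gamma_m=\{x_1,\dots,x_{2m}\}$ has order $n^m$ in
$K^M_{2m}(F)/n^m$. So $\eti(\alpha)=n^m$, and the bound in Theorem~\ref{theorem:1.1} is attained.
Sums of such classes for different primes give the same conclusion for an arbitrary period.
\end{example}

\begin{example}\label{example:4.4}
Let $F=\mathbb{F}_q((x))((y))((z))$ with $\ell\mid q-1$, and let $c\in\mathbb{F}_q^\times$ be an
element which is not an $\ell$-th power. The class
\[
\alpha=(c,x)_\ell+(y,z)_\ell
\]
has index $\ell^2$, and $\{c,x,y,z\}$ is nonzero in $K_4^M(F)/\ell$.
However, $c$ is an $\ell$-th power in $F_\infty$, and Theorem~\ref{theorem:1.2} gives
$\eti(\alpha)=\ell$. So the field $F_\infty$ in that theorem cannot be replaced by $F(\mu_n)$.
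\end{example}

For the rest of this section, $F$ is an arbitrary field in which $\ell$ is invertible, and
$n=\per(\alpha)>1$. We first show that, if $F$ is not exceptional, $m\geq1$ and $n\mid N$, then
\begin{equation}\label{equation:4}
N\varepsilon_m|_{F_\infty}=0\quad\Longrightarrow\quad N\varepsilon_m=0.
\end{equation}
For $m=1$, this is Proposition~\ref{proposition:2.1} (3).
For $m\geq2$, we have $N\varepsilon_{m-1}=0$ by induction, so $N\varepsilon_m=\iota_m(g)$ for some
$g\in H^{2m}(F,\QZ(m))$.
Since $\iota_m$ is injective over $F_\infty$, we have $g|_{F_\infty}=0$.
By Lemma~\ref{lemma:3.2}, $g=0$.

\begin{proof}[Proof of Theorem~\ref{theorem:1.2}]
The integer $\eti(\alpha)$ is divisible by $n$ and kills every $\varepsilon_m|_{F_\infty}$.
So it is divisible by $N_0$, by \eqref{equation:3}.
If $F$ is not exceptional, then $N_0$ kills every $\varepsilon_m$ by \eqref{equation:3} and
\eqref{equation:4}.
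If $F$ is exceptional, then $F'=F(\sqrt{-1})$ is not exceptional and $F'_\infty=F_\infty$.
So $N_0$ kills every $\varepsilon_m|_{F'}$, and $2N_0$ kills every $\varepsilon_m$ by
Proposition~\ref{proposition:2.2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:1.1}]
We prove, with no assumption on the cohomological dimension, that
\begin{equation}\label{equation:5}
n^m\varepsilon_m=0\quad\mbox{for all $m\geq1$.}
\end{equation}
This implies the theorem. Indeed, $d\geq2$ because $\alpha\neq0$, and
$W_m^\alpha\to W_{m-1}^\alpha$ is injective for $2m>d$ by Proposition~\ref{proposition:2.1} (1).

If $F$ is not exceptional, then \eqref{equation:5} follows from \eqref{equation:3} and
\eqref{equation:4}. For $m=1$, it is Proposition~\ref{proposition:2.1} (3).
So we assume that $\ell=2$, that $F$ is exceptional and that $m\geq2$. We put
\[
F'=F(\sqrt{-1}),\qquad N=n^m/2.
\]
Since $F'$ is not exceptional and $n^{m-1}\mid N$, we have $N\varepsilon_{m-1}|_{F'}=0$. Hence
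\[
N\varepsilon_m|_{F'}=\iota_m(g),\qquad g\in H^{2m}(F',\Q_2/\Z_2(m)).
\]
By Proposition~\ref{proposition:4.2} and the injectivity of $\iota_m$ over $F_\infty$, we have
\[
g|_{F_\infty}=h(\gamma_m)\otimes\tfrac12.
\]

We show that $g$ comes from a class over $F$ which is killed by $2$.
Consider $\alpha'=(n/2)\alpha$, which has period $2$.
By \cite{merkurjev-suslin-1982}, we may write $\alpha'=\sum_j(a'_j,b'_j)_2$ with
$a'_j,b'_j\in F^\times$.
Let $\gamma'_m\in K^M_{2m}(F)$ be defined from these elements as in \eqref{equation:1}.
Over $F_\infty$, the class $\alpha'$ has two presentations,
\[
\sum_j(a_j,b_j)_2=\alpha'_{F_\infty}=\sum_j(a'_j,b'_j)_2.
\]
We compute $2^{m-1}\varepsilon_m(\alpha'_{F_\infty})$ from each of them by
Proposition~\ref{proposition:4.2}. Since $\iota_m$ is injective and units of $\Z_2$ act trivially on
classes killed by $2$, we obtain
\[
h(\gamma_m)\otimes\tfrac12=h(\gamma'_m|_{F_\infty})\otimes\tfrac12.
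\]
Let $g_0$ be the image of $\gamma'_m$ under
\[
K_{2m}^M(F)\to H^{2m}(F,\Z/2)\to H^{2m}(F,\Q_2/\Z_2(m)).
\]
Then $2g_0=0$ and $g_0|_{F_\infty}=g|_{F_\infty}$.
Lemma~\ref{lemma:3.2}, applied to $F'$, gives $g=g_0|_{F'}$.
Therefore, by Proposition~\ref{proposition:2.2},
\[
n^m\varepsilon_m=\cor(N\varepsilon_m|_{F'})=\iota_m(\cor(g_0|_{F'}))=\iota_m(2g_0)=0.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{proposition:4.2}}\label{section:5}

Throughout this section, all fields contain $\mu_{\ell^\infty}$.
We first compute the class of a single symbol algebra, in Lemmas~\ref{lemma:5.1} and
\ref{lemma:5.2}. Then we multiply these classes.

We put
\[
\Lambda^\alpha=\Lambda^\alpha(F)=\pi_0\Yh^\alpha,\qquad R=R(F)=\Lambda^0(F).
\]
By Proposition~\ref{proposition:4.1}, the transition maps of the tower $\{\pi_*\Yh_m^\alpha\}$ are
surjective. So $\Lambda^\alpha$ is the inverse limit of the groups $\pi_0\Yh^\alpha_m$, and it has
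a complete filtration such that
\[
\Lambda^\alpha/\Fil^{m+1}=\pi_0\Yh_m^\alpha,\qquad \Fil^m/\Fil^{m+1}=H^{2m}(F,\Z_\ell(m)).
\]
By Lemma~\ref{lemma:3.1}, the group $\Lambda^\alpha$ is torsion-free and $\ell$-adically separated.
The rank is the map $\Lambda^\alpha\to\Fil^0/\Fil^1=\Z_\ell$.
Tensor products make $R$ a commutative ring and give $R$-bilinear pairings
\[
\Lambda^\alpha\times\Lambda^{\alpha'}\to\Lambda^{\alpha+\alpha'}.
\]
The multiplication by an element of rank $r$ preserves the filtration and acts on its quotients
by $r$. In particular, every element of rank $1$ is a basis of the $R$-module $\Lambda^\alpha$, and
such elements exist.
If $A$ represents $\alpha$, we write $[A]\in\Lambda^\alpha$ for the class of the module $A$.
Its rank is $\deg A$.

The map $\beta^i\colon R\to\pi_{2i}\Yh^0$ is bijective, because it is so on the quotients of the
filtrations. For $\xi\in K^M_{2i}(F)$, we define $\sigma(\xi)\in R$ by requiring that
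$\beta^i\sigma(\xi)$ be the image of $\xi$ under
\[
K^M_{2i}(F)\to K_{2i}(F)\to\pi_{2i}\Yh^0.
\]
Then
\[
\sigma\colon\bigoplus_{i\geq0}K_{2i}^M(F)\to R
\]
is a ring homomorphism, natural in $F$.
By the multiplicativity of the spectral sequence, $\sigma(\xi)$ lies in $\Fil^i$ and its class in
$\Fil^i/\Fil^{i+1}$ is $\pm h(\xi)$.

Let $P$ be the field generated by $\mu_{\ell^\infty}$ over the prime field of $F$.
We may assume that $n>1$.

\begin{lemma}\label{lemma:5.1}
Let $F_0=P(x,y)$ be the rational function field in two variables and $A$ the symbol algebra
$(x,y)_n$ over $F_0$, with class $\alpha$.
There are an integer $u$ prime to $\ell$ and an element $t\in\Lambda^\alpha(F_0)$ of rank $1$ such
that
\[
[A]=(n+u\,\sigma\{x,y\})\,t.
\]
\end{lemma}

\begin{proof}
We have $\cd_\ell P\leq1$, and so $\cd_\ell F_0\leq3$
(\cite[Sections II.3.3 and II.4.2]{serre-1997}).
Hence $\Fil^2=0$ over $F_0$, and $\Fil^1R(F_0)=H^2(F_0,\Z_\ell(1))$ is an ideal of square zero.
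We choose any $t_0\in\Lambda^\alpha(F_0)$ of rank $1$ and write
\[
[A]=(n+c)\,t_0,\qquad c\in H^2(F_0,\Z_\ell(1)).
\]

Let $F_1$ be the function field of the Severi-Brauer variety of $A$.
Over $F_1$, the module $A$ is the direct sum of $n$ copies of a module of rank $1$.
So $c|_{F_1}$ is divisible by $n$ in $R(F_1)$, and hence its class in $H^2(F_1,\Z_\ell(1))$ is
divisible by $n$.
Thus the reduction of $c$ in $H^2(F_0,\mu_n)\subset\Br(F_0)$ becomes zero over $F_1$.
By Amitsur's theorem \cite{amitsur-1955}, the kernel of $\Br(F_0)\to\Br(F_1)$ is generated by
$\alpha$, and $\alpha$ is the reduction of $\pm h\{x,y\}$. Therefore,
\[
c=u\,\sigma\{x,y\}+nc'
\]
for some integer $u$ and some $c'\in\Fil^1R(F_0)$.
The element $t=(1+c')t_0$ satisfies the required equation.

If $\ell$ divided $u$, then $[A]$ would be divisible by $\ell$ in $\Lambda^\alpha(F_0)$.
Since $\varepsilon_1$ is the image of $[A]\otimes(1/n)$, we would have $(n/\ell)\varepsilon_1=0$.
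This contradicts Proposition~\ref{proposition:2.1} (3), for $(x,y)_n$ has period $n$.
\end{proof}

We fix such an integer $u$.

\begin{lemma}\label{lemma:5.2}
Let $a,b\in F^\times$ and let $A$ be the symbol algebra $(a,b)_n$ over $F$, with class $\alpha$.
There is an element $t\in\Lambda^\alpha(F)$ of rank $1$ such that
\[
[A]=(n+u\,\sigma\{a,b\})\,t.
\]
\end{lemma}

\begin{proof}
Let $L=F((v))((w))$. The restriction $H^*(F,\Z/\ell)\to H^*(L,\Z/\ell)$ is injective.
By Lemma~\ref{lemma:3.1}, the restriction on $\Z_\ell$-cohomology is injective with torsion-free
cokernel. By induction along the filtration and passage to the limit, the same is true of
\[
\Lambda^\alpha(F)\to\Lambda^\alpha(L).
\]

The elements $x=a(1+v)$ and $y=b(1+w)$ are algebraically independent over $P$, so they define an
embedding $F_0\to L$.
Both $1+v$ and $1+w$ are $\ell^r$-th powers in $L$ for every $r$.
Hence $(x,y)_n\cong(a,b)_n$ over $L$, and $\sigma\{x,y\}=\sigma\{a,b\}$ in the separated group
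$R(L)$.
By Lemma~\ref{lemma:5.1}, the required equation holds with some $t\in\Lambda^\alpha(L)$ of rank $1$.

The element $\{a,b\}^2$ is killed by $2$ and $R(F)$ is torsion-free, so $\sigma\{a,b\}^2=0$. Thus
\[
n^2t=(n-u\,\sigma\{a,b\})\,[A]
\]
lies in $\Lambda^\alpha(F)$. Since the cokernel is torsion-free, $t$ lies in $\Lambda^\alpha(F)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:4.2}]
We represent $\alpha$ by the tensor product $A$ of the symbol algebras $(a_j,b_j)_n$, which has
degree $n^k$.
Multiplying the equations of Lemma~\ref{lemma:5.2}, we obtain an element $t\in\Lambda^\alpha$ of
rank $1$ such that, in $\Lambda^\alpha\otimes\Q$,
\[
\frac{[A]}{n^k}=\prod_{j=1}^k\Bigl(1+\frac{u}{n}\,\sigma\{a_j,b_j\}\Bigr)\,t
=\Bigl(1+\sum_{i\geq1}\frac{u^i}{n^i}\,\sigma(\gamma_i)\Bigr)\,t.
\]
The element $[A]/n^k$ comes from $\pi_0(Y_m^\alpha\otimes\Q)$ and has rank $1$.
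So its image in
\[
W_m^\alpha=(\Lambda^\alpha/\Fil^{m+1})\otimes\QZ
\]
is $\varepsilon_m$.

We multiply the right-hand side by $N$ and consider the images of its terms in $W^\alpha_m$.
The term $Nt$ lies in $\Lambda^\alpha$, so its image is zero.
For $1\leq i<m$, we have $N\gamma_i=n^i\xi_i$ with $\xi_i\in K_{2i}^M(F)$.
The $i$-th term is then $u^i\sigma(\xi_i)t\in\Lambda^\alpha$, and its image is zero.
For $i>m$, the image is zero because $\sigma(\gamma_i)t\in\Fil^{m+1}$.
Finally, $\sigma(\gamma_m)t$ lies in $\Fil^m$ and its class in $\Fil^m/\Fil^{m+1}$ is
$\pm h(\gamma_m)$, since $t$ has rank $1$. Therefore,
\[
N\varepsilon_m=\pm u^m\,\iota_m\Bigl(h(\gamma_m)\otimes\frac{N}{n^m}\Bigr).\qedhere
\]
\end{proof}

\end{document}
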